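\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Optimal packings of $d+k$ lines in $\mathbb{C}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal packing of $d+2$ lines in $\mathbb{C}^d$ for every sufficiently large $d$.
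It is unique, it is equiangular, and its coherence is given by an explicit cubic equation.
Bukh and Cox had solved the case $4 \mid d+2$.
More generally, let $k \ge 2$ be such that $\mathbb{C}^k$ contains $k^2$ equiangular lines.
We prove that for large $d$ every optimal packing of $d+k$ lines in $\mathbb{C}^d$ is equiangular and splits into $k^2$ classes of almost equal size.
We find the reciprocal of its coherence up to an error $O(d^{-2})$, in every residue class of $d$ modulo $k^2$.
The proof turns the problem into a geometric question in $\mathbb{C}^k$.
A Lagrange multiplier argument shows that an extremal configuration has only $k^2$ points, and this case is treated by a direct calculation.
\end{abstract}

\maketitle

\section{Introduction}

This article is about packing $n = d+k$ lines in $\C^d$, where $k \ge 2$ is fixed and $d$ is large.
The coherence of unit vectors $v_1, \dotsc, v_n \in \C^d$ is $\max_{i \neq j} |v_i^* v_j|$.
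Let $\theta(d,k)$ be its minimum, and call the minimizers optimal packings.
Finding them is the complex form of the line packing problem of Conway, Hardin and Sloane \cite{CHS}; see \cite{JKM} for a survey and numerical records.
Let $\off(d,k) \le \theta(d,k)$ be the minimum of $\max_{i \neq j} |A_{i,j}|$ over all $A \in \C^{n \times n}$ with unit diagonal and rank at most $d$.
Put
\[
N = k^2, \qquad \phi = \frac{1}{\sqrt{k+1}}, \qquad \alpha = \phi + \frac{1-\phi}{N}, \qquad \kappa = \frac{\alpha (1-\phi)}{k}.
\]
A SIC in $\C^k$ is a system of $N$ unit vectors $e_a$ with $|e_a^* e_b| = \phi$ for $a \neq b$.
SICs are known to exist for all $k \le 15$ and for many larger $k$ (see \cite{SG}), and Zauner \cite{Z} conjectured that they always exist.
Bukh and Cox \cite{BC} proved that $\theta(d,k) \ge \off(d,k) \ge \frac{1}{\alpha n - 1}$, with equality throughout if and only if $\C^k$ has a SIC and $N \mid n$.
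For related proofs see \cite{MMP} and \cite{G}.
If a SIC exists but $N \nmid n$, then extending their packings by orthogonal lines determines $1/\theta(d,k)$ only up to $O(1)$.
To our knowledge, no optimal packing was known in these residue classes for large $d$, even for $k=2$.

We solve the case $k = 2$ for all large $d$ (Theorem \ref{thmB}).
For every $k$ that admits a SIC, we describe the structure of the optimal packings for large $d$, and we find $1/\theta(d,k)$ up to $O(d^{-2})$ (Theorem \ref{thmA}).
Both results follow from a theorem on the $k$th largest eigenvalue of a Hermitian matrix with entries in the unit disc (Theorem \ref{thmC}).
We do not compute how large $d$ has to be.

The plan of the proof is taken from Paulin \cite{P}, who studies the largest eigenvalues of graphs and of real matrices with bounded entries.
He passes to the sums $\sum_{i,j} p_i p_j |z_i^T C z_j|$ with $z_i \in \R^2$, reduces an extremal configuration to at most five points by varying the weights $p_i$ and using Lagrange multipliers, and then examines the resulting small matrices.
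(Another reduction to boundedly many points appears in \cite{KLMPT}.)
In our problem all weights equal $\frac{1}{n}$ and cannot be varied.
Instead we read the Lagrange condition as a fixed point equation, and show that it has at most one solution, up to phase, near each vector of a SIC.
The passage from packings to eigenvalues and the use of blow-ups are due to Bukh and Cox.
Lemma \ref{lem:stab} is a stability version of their bound, proved by the polynomial method used in \cite{KT} and \cite{MMP}.

We write $|v|$ for the Euclidean norm, $\|Z\|$ for the Frobenius norm, $[Z,Z'] = ZZ' - Z'Z$, and $\sgn \zeta = \zeta/|\zeta|$.
Implied constants, and the meaning of ``small'' and ``large'', depend only on $k$.
Let $\HH_n$ be the set of Hermitian $n \times n$ matrices with all $|B_{i,j}| \le 1$.
Eigenvalues are ordered as $\lambda_1 \ge \dotsc \ge \lambda_n$, and $\Lambda_k(n) = \max_{B \in \HH_n} \lambda_k(B)$.
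A phase matrix is a Hermitian matrix with unit diagonal whose entries all have absolute value $1$.
Given a partition of $\{1, \dotsc, n\}$ into $N$ classes, let $a(i)$ be the class of $i$.
The blow-up of an $N \times N$ matrix $B'$ is the matrix $(B'_{a(i),a(j)})_{i,j}$.
Switching means conjugation by a diagonal unitary matrix.
With $\beta = N \alpha$, we will often use the identities
\[
1 - \phi^2 = k \phi^2, \qquad \beta = 1 + (N-1)\phi, \qquad \phi \beta = k - 1 + \phi, \qquad N \kappa = \beta - \frac{\phi \beta^2}{k}.
\]

The results depend on each other as follows:
\[\xymatrix{
\textrm{Prop.\ \ref{propLow}} \ar@{=>}[r] \ar@{=>}[dr] & \textrm{Prop.\ \ref{propRed}} \ar@{=>}[d] & \textrm{Prop.\ \ref{propUp}} \ar@{=>}[dl] \\
\textrm{Thm.\ \ref{thmA}} & \textrm{Thm.\ \ref{thmC}} \ar@{=>}[l] \ar@{=>}[r] & \textrm{Thm.\ \ref{thmB}}
}\]

\section{Statement of the results}

Throughout, $n = d+k = Nm + r$ with integers $m$ and $0 \le r < N$.
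A partition of $\{1, \dotsc, n\}$ is balanced if it has $r$ classes of size $m+1$ and $N-r$ classes of size $m$.

\begin{theorem} \label{thmA}
Suppose that $\C^k$ has a SIC, and let $d$ be large.
Then $\off(d,k) = \theta(d,k)$, and
\[
\frac{1}{\theta(d,k)} = \alpha n - 1 - \kappa \, \frac{r(N-r)}{n} + O(n^{-2}).
\]
Every optimal packing is equiangular.
Moreover, after multiplying its vectors by scalars of absolute value $1$, there is a balanced partition such that for $i \neq j$ the number $v_i^* v_j$ depends only on $a(i)$ and $a(j)$, and equals $-\theta(d,k)$ if $a(i) = a(j)$.
\end{theorem}

\begin{remark}
For $k = 2, 3, 8$ we get $\kappa = \frac{\sqrt{3}}{12}, \frac{5}{54}, \frac{11}{384}$.
Optimal packings of real lines need not be equiangular: Mixon and Parshall \cite{MP} showed that the optimal packing of $8$ lines in $\R^6$ is not.
\end{remark}

For $k = 2$ the answer is exact.

\begin{theorem} \label{thmB}
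Let $d$ be large, $n = d+2$ and $m = \lfloor n/4 \rfloor$.
Then $\theta(d,2) = \frac{1}{\lambda - 1}$, where $\lambda$ is the largest root of
\begin{equation} \label{eq:cubic}
2 \lambda^3 - 4(2m+1) \lambda^2 + \bigl( 3(2m+1) n - n^2 - 4m(m+1) \bigr) \lambda + 2m(m+1) n = 0.
\end{equation}
The optimal packing of $d+2$ lines in $\C^d$ is unique up to relabelling and unitary or antiunitary transformations.
\end{theorem}

\begin{remark}
Some lower bound on $d$ is necessary.
For $d = 3$ the cubic is $2\lambda^3 - 12\lambda^2 + 12\lambda + 20$, and its minimum on $[0,\infty)$ is $12 - 8\sqrt{2} > 0$.
\end{remark}

Both theorems are consequences of the following statement about eigenvalues.

\begin{theorem} \label{thmC}
Suppose that $\C^k$ has a SIC, and let $n$ be large.
Then
\[
\Lambda_k(n) = \alpha n - \kappa \, \frac{r(N-r)}{n} + O(n^{-2}).
\]
If $B \in \HH_n$ and $\lambda_k(B) = \Lambda_k(n)$, then $\lambda_1(B) = \lambda_k(B) > \lambda_{k+1}(B)$, and after switching, $B$ is the blow-up of an $N \times N$ phase matrix along a balanced partition.
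\end{theorem}

The lower bound comes from perturbing the phases of a SIC.

\begin{proposition} \label{propLow}
Suppose that $\C^k$ has a SIC.
Let $n_1, \dotsc, n_N$ be positive integers with sum $n$, let $\delta_a = \frac{N n_a}{n} - 1$, and suppose that $|\delta|$ is small.
Then some blow-up $B$ of a phase matrix, with class sizes $n_a$, satisfies
\[
\lambda_k(B) \ge \frac{n}{N} \bigl( \beta - \kappa |\delta|^2 - O(|\delta|^3) \bigr).
\]
\end{proposition}

The matching upper bound is a geometric statement about $N$ weighted points of $\C^k$.

\begin{proposition} \label{propUp}
Let $\eps > 0$ be small, and let $y_1, \dotsc, y_N \in \C^k$ and $\delta \in \R^N$ satisfy $\sum_a \delta_a = 0$ and
\[
|\delta_a| \le \eps, \qquad \bigl| |y_a| - 1 \bigr| \le \eps, \qquad \bigl| |y_a^* y_b| - \phi \bigr| \le \eps \quad (a \neq b).
\]
Let $p_a = 1 + \delta_a$.
Then there is a positive definite $C \in \C^{k \times k}$ such that
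\[
\sum_{a,b} p_a p_b |y_a^* C y_b| \le \bigl( \beta - \kappa |\delta|^2 + O(\eps^3) \bigr) \sum_a p_a \, y_a^* C y_a.
\]
\end{proposition}

The next result says that no other configurations have to be considered.

\begin{proposition} \label{propRed}
Suppose that $\C^k$ has a SIC.
Let $n$ be large, $B \in \HH_n$ and $\lambda = \lambda_k(B) = \Lambda_k(n)$.
Then $\lambda_1(B) = \lambda > \lambda_{k+1}(B)$.
After switching, $B$ is the blow-up of an $N \times N$ phase matrix with class sizes $n_a = \frac{n}{N} + O(1)$, and there are $y_1, \dotsc, y_N \in \C^k$ with
\[
|y_a| = 1 + O(n^{-1}), \qquad |y_a^* y_b| = \phi + O(n^{-1}) \quad (a \neq b),
\]
such that the $n \times k$ matrix $Y$ with rows $y_{a(i)}^*$ satisfies $BY = \lambda Y$.
\end{proposition}

We also need two lemmas.
The first extends the standard identities for a SIC, which form the case $\eps = 0$, to approximate SICs.
The second is due to Delsarte, Goethals and Seidel \cite{DGS}.

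\begin{lemma} \label{lem:sic}
Let $x_1, \dotsc, x_N \in \C^k$ be unit vectors and $\Pi_a = x_a x_a^*$.
Let $u_{a,b} = |x_a^* x_b|^2 - \phi^2$ for $a \neq b$, let $u_{a,a} = 0$, and suppose that all $|u_{a,b}| \le \eps$, where $\eps \ge 0$ is small.
Put
\[
S = \sum_a \Pi_a - k I, \qquad \sigma_a = \Trace(S \Pi_a), \qquad L(Z) = \sum_a \Trace(Z \Pi_a) \Pi_a.
\]
Then the $\Pi_a$ form a basis of $\C^{k \times k}$, and
\[
\sum_b u_{a,b} = \sigma_a, \qquad \sum_{a,b} u_{a,b} = \|S\|^2, \qquad \|S\| = O(\eps),
\]
\[
L(Z) = k \phi^2 \bigl( Z + \Trace(Z) I \bigr) + O(\eps \|Z\|) \qquad (Z \in \C^{k \times k}).
\]
\end{lemma}

\begin{lemma} \label{lem:Q}
Let $Q(s) = s^2 - \frac{4}{k+2} s + \frac{2}{(k+1)(k+2)}$.
Then $\sum_{i,j} w_i w_j Q(|x_i^* x_j|^2) \ge 0$ for all unit vectors $x_i \in \C^k$ and all real $w_i$.
\end{lemma}

With $q = \frac{k}{(k+1)^2 (k+2)}$ we have
\begin{equation} \label{eq:Q}
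Q(1) = (N-1) q, \qquad Q(\phi^2 + u) = -q - 2(k+1) q u + u^2.
\end{equation}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{thmC} $\Rightarrow$ Theorem \ref{thmA}]
Write $\Lambda = \Lambda_k(n)$.
Let $A \in \C^{n \times n}$ have unit diagonal and rank at most $d$, and let $t = \max_{i \neq j} |A_{i,j}|$.
Then $t > 0$.
The Hermitian part $B$ of $I - (A-I)/t$ lies in $\HH_n$, and $x^* B x = (1 + \frac{1}{t}) |x|^2$ for $x \in \ker A$.
As $\dim \ker A \ge k$, we get $\lambda_k(B) \ge 1 + \frac{1}{t}$.
Hence $\off(d,k) \ge \frac{1}{\Lambda - 1}$.

Conversely, let $B$ attain $\Lambda$.
By Theorem \ref{thmC}, the matrix $(\Lambda I - B)/(\Lambda - 1)$ is positive semidefinite, has rank $d$ and has unit diagonal.
So it is the Gram matrix of a packing with coherence $\frac{1}{\Lambda - 1}$.
Thus
\begin{equation} \label{eq:theta}
\off(d,k) = \theta(d,k) = \frac{1}{\Lambda_k(n) - 1}.
\end{equation}
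If $A$ is the Gram matrix of any optimal packing, then $I - (A-I)/\theta(d,k)$ attains $\Lambda$ by the first paragraph.
Theorem \ref{thmC} now gives the stated structure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} $\Rightarrow$ Theorem \ref{thmB}]
The regular tetrahedron on the Bloch sphere is a SIC in $\C^2$, so Theorem \ref{thmC} and \eqref{eq:theta} apply.
Let $\lambda = \Lambda_2(n)$.
After switching, any maximizer $B$ is the blow-up of a $4 \times 4$ phase matrix $B'$ with balanced class sizes $n_a$.
Let $D = \diag(n_a)$.
The nonzero eigenvalues of $B$ are those of $D^{1/2} B' D^{1/2}$, so $\lambda D^{-1} - B'$ is positive semidefinite of rank $2$.
It is therefore the Gram matrix of some $g_1, \dotsc, g_4 \in \C^2$, with
\[
|g_a|^2 = h_a := \frac{\lambda}{n_a} - 1, \qquad |g_a^* g_b| = 1 \quad (a \neq b).
\]
Here $h_a \to \sqrt{3}$ as $n \to \infty$.
The matrices $g_a g_a^*$ have Gram matrix $\Gamma = J + \diag(h_a^2 - 1)$, where $J$ is the all-ones matrix.
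This is positive definite, so they form a basis of the Hermitian $2 \times 2$ matrices.
Their inner products with $I$ are the numbers $h_a$.
So, with $w_a = (h_a^2-1)^{-1}$,
\[
2 = \|I\|^2 = h^T \Gamma^{-1} h = 4 + \sum_a w_a - \frac{(\sum_a h_a w_a)^2}{1 + \sum_a w_a}.
\]
Let $U = \sum_a \frac{1}{h_a - 1}$ and $V = \sum_a \frac{1}{h_a + 1}$.
Then $2\sum_a w_a = U - V$ and $2\sum_a h_a w_a = U + V$.
The equation becomes $(4 + U - V)(2 + U - V) = (U+V)^2$, that is, $U(3 - 2V) = 3V - 4$.
We have
\[
V = \frac{n}{\lambda}, \qquad U = \sum_a \frac{n_a}{\lambda - 2 n_a} = \frac{n \lambda - 8m(m+1)}{(\lambda - 2m)(\lambda - 2m - 2)},
\]
and clearing denominators gives \eqref{eq:cubic}.
After substituting $\lambda = nx$ and dividing by $n^3$, the cubic converges to $(2x-1)(x^2 - \frac{x}{2} - \frac{1}{8})$.
The roots of this are $\frac{1}{2}$ and $\frac{1 \pm \sqrt{3}}{4}$.
Since $\frac{\lambda}{n} \to \alpha = \frac{1+\sqrt{3}}{4}$, our $\lambda$ is the largest root when $n$ is large.

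Let $g_a'$ come from another maximizer, labelled so that the class sizes agree.
Then $g_a g_a^* \mapsto g_a' (g_a')^*$ extends to a trace preserving linear isometry of the Hermitian $2 \times 2$ matrices.
Such a map fixes $I$ and acts on the traceless matrices as an element of $O(3)$.
So it is a unitary conjugation, possibly composed with complex conjugation.
Hence $B'$ is determined up to switching and complex conjugation, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Propositions \ref{propLow}, \ref{propUp}, \ref{propRed} $\Rightarrow$ Theorem \ref{thmC}]
Let $B$ attain $\lambda = \Lambda_k(n)$, and take $n_a$, $y_a$, $Y$ from Proposition \ref{propRed}.
For every positive definite $C$,
\[
\lambda \sum_a n_a \, y_a^* C y_a = \Trace(C Y^* B Y) \le \sum_{a,b} n_a n_b |y_a^* C y_b|.
\]
Proposition \ref{propUp}, with $p_a = \frac{N n_a}{n}$ and $\eps = O(n^{-1})$, gives
\[
\lambda \le \alpha n - \frac{\kappa N}{n} \sum_a \Bigl( n_a - \frac{n}{N} \Bigr)^2 + O(n^{-2}).
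\]
The sum equals $\frac{r(N-r)}{N}$ for a balanced partition, and it is larger by at least $1$ for any other partition.
On the other hand, Proposition \ref{propLow} for a balanced partition gives $\lambda \ge \alpha n - \kappa \frac{r(N-r)}{n} - O(n^{-2})$.
So for large $n$ the partition is balanced, and the formula for $\Lambda_k(n)$ follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sic}]
The Gram matrix of the $\Pi_a$ is $k\phi^2 I + \phi^2 J + (u_{a,b})$, whose eigenvalues are at least $\frac{1}{2}$ for small $\eps$.
So the $\Pi_a$ form a basis, and its dual basis is bounded.
We have $k + \sigma_a = \sum_b |x_a^* x_b|^2 = k + \sum_b u_{a,b}$.
Thus $\sigma_a = O(\eps)$ for all $a$, and so $\|S\| = O(\eps)$.
Since $\Trace(S) = 0$, we get $\sum_a \sigma_a = \Trace(S(kI + S)) = \|S\|^2$.
Finally $L(\Pi_b) = k\phi^2 \Pi_b + \phi^2 (kI + S) + O(\eps)$.
This is the last claim for $Z = \Pi_b$, and the general case follows by linearity.
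\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
Let $\Pi_i = x_i x_i^*$, and view $\Omega = \sum_i w_i \Pi_i \otimes \Pi_i$ as an operator on the symmetric square of $\C^k$.
On this space the identity has squared norm $\frac{k(k+1)}{2}$.
For traceless Hermitian $Z$, the operator $Z \otimes I + I \otimes Z$ is orthogonal to the identity and has squared norm $(k+2)\|Z\|^2$.
Bessel's inequality gives
\[
\|\Omega\|^2 \ge \frac{2}{k(k+1)} \Bigl( \sum_i w_i \Bigr)^2 + \frac{4}{k+2} \Bigl\| \sum_i w_i \bigl( \Pi_i - \tfrac{1}{k} I \bigr) \Bigr\|^2,
\]
and expanding the squares yields the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propLow}]
Let $\eps = |\delta|$ and $p_a = 1 + \delta_a$.
Let $e_1, \dotsc, e_N$ be a SIC and $\Pi_a = e_a e_a^*$, and let $Y$ be the $N \times k$ matrix with rows $e_a^*$.
By Lemma \ref{lem:sic}, $Y^* Y = kI$, and $L(Z) = k\phi^2 Z$ for traceless $Z$.
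So $P = \frac{1}{k} Y Y^*$ is a projection, and the phase matrix $B^0 = (\sgn(e_a^* e_b))_{a,b}$ satisfies
\[
B^0 - \beta I = \frac{k}{\phi} (P - I).
\]
For a traceless Hermitian $A$ put
\[
f^A_{a,b} = \Trace \bigl( \mathrm{i} [A, \Pi_a] \Pi_b \bigr), \qquad F^A = \bigl( \mathrm{i} f^A_{a,b} B^0_{a,b} \bigr)_{a,b}.
\]
Then $f^A$ is real and antisymmetric, so $F^A$ is Hermitian.
Row $a$ of $F^A Y$ is
\begin{equation} \label{eq:row}
\frac{\mathrm{i}}{\phi} \, e_a^* \, L\bigl( \mathrm{i} [A, \Pi_a] \bigr) = k \phi \, e_a^* \bigl( A - \Trace(A \Pi_a) I \bigr).
\end{equation}
Therefore
\begin{equation} \label{eq:YFY}
Y^* F^A Y = k \phi \, (kA - L(A)) = k^3 \phi^3 A.
\end{equation}

From now on let $A = (k\phi^2)^{-1} \sum_a \delta_a \Pi_a$.
This is traceless, $\Trace(A \Pi_a) = \delta_a$, and $|\delta|^2 = k \phi^2 \|A\|^2$.
Let
\[
c = -\frac{\beta}{k^2 \phi}, \qquad E_1 = \beta \diag(\delta_a) + c F^A.
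\]
Then $Y^* E_1 Y = 0$ by \eqref{eq:YFY}.
We have $\sum_a |(A - \delta_a I) e_a|^2 = k \|A\|^2 - |\delta|^2 = k |\delta|^2$, and $(A - \delta_a I) e_a$ is orthogonal to $e_a$.
So \eqref{eq:row} gives
\begin{equation} \label{eq:E1}
\|E_1 Y\|^2 = \beta^2 \Bigl( 1 + \frac{1}{k} \Bigr) |\delta|^2.
\end{equation}
Also $\sum_b (f^A_{a,b})^2 = k\phi^2 \|[A,\Pi_a]\|^2 = 2k\phi^2 |(A - \delta_a I) e_a|^2$, so
\begin{equation} \label{eq:f}
c^2 \sum_{a,b} (f^A_{a,b})^2 = \frac{2\beta^2}{k^2} |\delta|^2.
\end{equation}

Let $A' = O(\eps^2)$ be a traceless Hermitian matrix, to be chosen later.
Define a phase matrix by $B'_{a,b} = B^0_{a,b} \exp(\mathrm{i} c f^A_{a,b} + \mathrm{i} f^{A'}_{a,b})$, and let $\mu = \beta - \kappa |\delta|^2$.
Then
\[
H := B' - \mu \diag(p_a^{-1}) = \frac{k}{\phi} (P - I) + E_1 + E_2 + F^{A'} + O(\eps^3),
\]
where
\[
E_2 = -\frac{c^2}{2} \bigl( (f^A_{a,b})^2 B^0_{a,b} \bigr)_{a,b} + \kappa |\delta|^2 I - \beta \diag(\delta_a^2).
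\]
Let $W = Y + \frac{\phi}{k} E_1 Y$.
Using $PY = Y$, $P E_1 Y = 0$ and \eqref{eq:YFY}, we get
\[
W^* H W = R + k^3 \phi^3 A' + O(\eps^3), \qquad R = \frac{\phi}{k} Y^* E_1^2 Y + Y^* E_2 Y.
\]
By \eqref{eq:E1} and \eqref{eq:f},
\[
\Trace(R) = \Bigl( \frac{\phi \beta^2 (k+1)}{k^2} - \frac{\phi \beta^2}{k^2} + N \kappa - \beta \Bigr) |\delta|^2 = 0.
\]
So we may take $A' = -R/(k^3\phi^3)$, and then $W^* H W = O(\eps^3)$.
Since $W^* W = kI + O(\eps)$, every $w$ in the $k$-dimensional column space of $W$ satisfies
\[
w^* B' w \ge (\mu - O(\eps^3)) \sum_a \frac{|w_a|^2}{p_a}.
\]
Let $B$ be the blow-up of $B'$, and let $x_i = w_{a(i)}/n_{a(i)}$.
Then $x^* B x = w^* B' w$ and $|x|^2 = \frac{N}{n} \sum_a |w_a|^2/p_a$.
The Courant--Fischer theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propUp}]
We use the notation of Lemma \ref{lem:sic} for the unit vectors $y_a/|y_a|$.
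Let $A = O(\eps)$ be traceless and Hermitian.
Replacing each $y_a$ by $(I+A) y_a$ changes $\Pi_a$ by
\[
A \Pi_a + \Pi_a A - 2 \Trace(A \Pi_a) \Pi_a + O(\eps^2).
\]
So it changes $S$ by $2kA - 2L(A) + O(\eps^2) = 2k^2\phi^2 A + O(\eps^2)$.
Hence we can choose $A$ so that after the replacement
\[
S = -\frac{2\phi\beta}{k} \sum_a \delta_a \Pi_a + O(\eps^2).
\]
We take $C = (I+A)^2$, and from now on all quantities refer to the new vectors.
These satisfy the hypotheses with $O(\eps)$ in place of $\eps$, and we have to prove the inequality for them with $C = I$.
Our choice of $S$ gives
\begin{equation} \label{eq:S}
\sigma = -2\phi^3 \beta \, \delta + O(\eps^2), \qquad \|S\|^2 = \frac{4 \phi^4 \beta^2}{k} |\delta|^2 + O(\eps^3).
\end{equation}
In particular $|\sigma|^2 = k\phi^2 \|S\|^2 + O(\eps^3)$.

First we bound $\sum_{a,b} u_{a,b}^2$ from below.
Apply Lemma \ref{lem:Q} with the weights $1 + \zeta_a$, where $\zeta = \frac{2(k+1)}{N} \sigma$.
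By \eqref{eq:Q} and Lemma \ref{lem:sic},
\[
0 \le q N |\zeta|^2 - 2(k+1) q \bigl( \|S\|^2 + 2 \zeta \cdot \sigma \bigr) + \sum_{a,b} u_{a,b}^2 + O(\eps^3).
\]
Substituting $\zeta$ and $|\sigma|^2$, we obtain
\begin{equation} \label{eq:u}
\sum_{a,b} u_{a,b}^2 \ge 2(k+1) q \Bigl( 1 + \frac{2}{k} \Bigr) \|S\|^2 - O(\eps^3) = 2\phi^2 \|S\|^2 - O(\eps^3).
\end{equation}

The inequality to be proved is homogeneous in the $y_a$.
So we may assume that $p_a |y_a| = 1 + \eta_a$, with $\sum_a \eta_a = 0$ and $\eta = O(\eps)$.
Then
\[
\Sigma_0 := \sum_a p_a |y_a|^2 = \sum_a \frac{(1+\eta_a)^2}{1+\delta_a} = N + |\eta - \delta|^2 + O(\eps^3).
\]
Let $\Sigma_1 = \sum_{a,b} p_a p_b |y_a^* y_b|$.
We use $\sqrt{\phi^2 + u} = \phi + \frac{u}{2\phi} - \frac{u^2}{8\phi^3} + O(|u|^3)$, and then \eqref{eq:u} and \eqref{eq:S}, to get
\begin{align*}
\Sigma_1 &= N\beta + (1-\phi) |\eta|^2 + \frac{\|S\|^2 + 2 \eta \cdot \sigma}{2\phi} - \frac{1}{8\phi^3} \sum_{a,b} u_{a,b}^2 + O(\eps^3) \\
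&\le N\beta + (1-\phi) |\eta|^2 - 2\phi^2 \beta \, \eta \cdot \delta + \frac{\phi^3 \beta^2}{k} |\delta|^2 + O(\eps^3).
\end{align*}
Therefore
\begin{align*}
\Sigma_1 - \beta \Sigma_0 &\le -N\phi |\eta|^2 + 2k\phi^2 \beta \, \eta \cdot \delta + \Bigl( \frac{\phi^3 \beta^2}{k} - \beta \Bigr) |\delta|^2 + O(\eps^3) \\
&\le \Bigl( \phi^3 \beta^2 + \frac{\phi^3 \beta^2}{k} - \beta \Bigr) |\delta|^2 + O(\eps^3) = -N\kappa |\delta|^2 + O(\eps^3),
\end{align*}
where we maximized over $\eta$ in the second step.
Since $\Sigma_0 = N + O(\eps^2)$, this is the claim.
\end{proof}

\section{Proof of Proposition \ref{propRed}}

Let $B \in \HH_n$ attain $\lambda = \Lambda_k(n)$.
Proposition \ref{propLow} gives $\lambda \ge \alpha n - O(n^{-1})$.
As $\alpha > \phi$, for large $n$ we have $(k+1) \lambda^2 > n^2 \ge \|B\|^2$, and so $\lambda_{k+1}(B) < \lambda$.
Let the columns of $Y \in \C^{n \times k}$ be eigenvectors for $\lambda_1(B), \dotsc, \lambda_k(B)$, chosen so that $Y^* Y = \frac{n}{k} I$.
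Let $y_i^*$ be the $i$th row of $Y$.
Write $y_i = \rho_i x_i$ with $\rho_i \ge 0$ and $|x_i| = 1$, and let $t_{i,j} = |x_i^* x_j|$.
Switching $B$ corresponds to multiplying the $y_i$ by scalars of absolute value $1$.

The proof has three steps.
First, since $\lambda$ is very close to $\alpha n$, every $y_i$ is close to a vector of a SIC, up to phase.
Second, a matrix valued Lagrange multiplier $C$ expresses the entries of $B$ through the $y_i$, and we show that $C$ is close to $I$.
Third, the eigenvalue equation becomes a fixed point equation, which forces nearby vectors $y_i$ to coincide up to phase.

Let $\psi(t) = (t - \phi)^2 (1-t)(t + 1 + 2\phi)$.
On $[0,1]$ this is nonnegative, and it vanishes only at $\phi$ and $1$.

\begin{lemma} \label{lem:stab}
We have $\sum_i (\rho_i - 1)^2 = O(n^{-1})$, $\sum_{i,j} \psi(t_{i,j}) = O(1)$, and
\begin{equation} \label{eq:phases}
\sum_{i,j} \Bigl( |y_i^* y_j| - \re \bigl( \overline{B_{i,j}} \, y_i^* y_j \bigr) \Bigr) = O(1).
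\end{equation}
\end{lemma}
\begin{proof}
Let $c_2 = \frac{1}{2\phi(1+\phi)^2}$ and $c_1 = c_2 \bigl( 1 + 2\phi + 3\phi^2 - \frac{4}{k+2} \bigr)$.
We claim that
\begin{equation} \label{eq:LP}
t = \alpha + c_1 \Bigl( t^2 - \frac{1}{k} \Bigr) - c_2 Q(t^2) - c_2 \psi(t).
\end{equation}
Since $\psi(t) = -t^4 + (1 + 2\phi + 3\phi^2) t^2 - 2\phi(1+\phi)^2 t + \phi^2(1+2\phi)$, the two sides differ by a constant.
Averaging over $t = 1$ and $t = \phi$ with weights $\frac{1}{N}$ and $1 - \frac{1}{N}$, and using \eqref{eq:Q}, we see that this constant is $0$.
From $2\phi^2 \le \frac{4}{k+2} \le 1$ we get $0 < c_1 \le \frac{1}{2\phi}$, so $\frac{c_1}{k} \le \phi < \alpha$.

Let $\bar\rho = \frac{1}{n} \sum_i \rho_i$ and $T = \sum_i \rho_i (x_i x_i^* - \frac{1}{k} I)$.
We have $\sum_i \rho_i^2 x_i x_i^* = \frac{n}{k} I$ and $\sum_i \rho_i^2 = n$, so $\bar\rho \le 1$.
As $T$ is traceless, it also follows that $\|T\|^2 = \sum_i (1 - \bar\rho \rho_i) \rho_i \, x_i^* T x_i$.
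By the Cauchy--Schwarz inequality,
\[
\|T\|^4 \le \sum_i (1 - \bar\rho \rho_i)^2 \sum_i \rho_i^2 \, x_i^* T^2 x_i = n (1 - \bar\rho^2) \cdot \frac{n}{k} \|T\|^2.
\]
Now multiply \eqref{eq:LP} at $t = t_{i,j}$ by $\rho_i \rho_j$ and sum over $i,j$.
Using $\sum_{i,j} \rho_i \rho_j (t_{i,j}^2 - \frac{1}{k}) = \|T\|^2$ and Lemma \ref{lem:Q}, we get
\begin{align*}
\alpha n^2 - O(1) &\le n \lambda \le \Trace(Y^* B Y) = \sum_{i,j} \re \bigl( \overline{B_{i,j}} \, y_i^* y_j \bigr) \le \sum_{i,j} |y_i^* y_j| \\
&\le \alpha n^2 - \Bigl( \alpha - \frac{c_1}{k} \Bigr) n^2 (1 - \bar\rho^2) - c_2 \sum_{i,j} \rho_i \rho_j \psi(t_{i,j}).
\end{align*}
This gives \eqref{eq:phases}, and also $\sum_i (\rho_i - 1)^2 = 2n(1 - \bar\rho) = O(n^{-1})$.
In particular all $\rho_i \ge \frac{1}{2}$ for large $n$, and the bound on $\sum_{i,j} \psi(t_{i,j})$ follows.
\end{proof}

The next lemma is the Lagrange condition for our problem.
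Multipliers of this kind are standard in eigenvalue optimization.

\begin{lemma} \label{lem:lagrange}
There is a positive semidefinite $C \in \C^{k \times k}$ with $\Trace(C) = k$ such that
\[
\overline{B_{i,j}} \, y_i^* C y_j = |y_i^* C y_j| \quad \textrm{for all } i, j,
\]
and such that $C$ is singular unless $\lambda_1(B) = \lambda$.
\end{lemma}
\begin{proof}
Let $Y_0$ consist of the columns of $Y$ with eigenvalue $\lambda$.
Suppose that $Y_0^* (B' - B) Y_0$ is positive definite for some $B' \in \HH_n$.
The matrix $Y^* (B - \lambda I) Y$ is positive semidefinite, and its kernel corresponds to $Y_0$.
So $Y^* (B + \tau (B'-B) - \lambda I) Y$ is positive definite for small $\tau > 0$.
Then $\lambda_k(B + \tau(B'-B)) > \lambda$, which is impossible because $\HH_n$ is convex.

Thus the convex set $\{ Y_0^* (B' - B) Y_0 ; \, B' \in \HH_n \}$ misses the open cone of positive definite matrices.
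A separating hyperplane gives a nonzero positive semidefinite $C_0$ with $\Trace(C_0 Y_0^* (B'-B) Y_0) \le 0$ for all $B' \in \HH_n$.
Extend $C_0$ by zeros to a $k \times k$ matrix $C$, and normalize its trace.
Then $B$ maximizes $\sum_{i,j} \re ( \overline{B'_{i,j}} \, y_i^* C y_j )$ over $B' \in \HH_n$, which gives the claim.
\end{proof}

We now prove that the following holds for large $n$.
\begin{itemize}
\item[$(*)$] We have $\lambda_1(B) = \lambda$. After switching, $B$ is the blow-up of a phase matrix with $N$ classes, each of size at least $\frac{n}{2N}$. The vector $y_i$ depends only on $a(i)$, and $t_{i,j} < \frac{1+\phi}{2}$ whenever $a(i) \neq a(j)$.
\end{itemize}
It is enough to show that every sequence of maximizers with $n \to \infty$ has a subsequence along which $(*)$ holds.
So take such a sequence.
We may assume that $C \to C_\infty$, and that the uniform distribution on the $n$ lines $\C x_i$ converges weakly to a probability measure $\nu$ on projective space.

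By Lemma \ref{lem:stab}, $\rho_i \to 1$ uniformly, and unit vectors $x, x'$ on distinct lines in the support of $\nu$ satisfy $|x^* x'| = \phi$.
The projections onto such lines are linearly independent, since their Gram matrix is $k\phi^2 I + \phi^2 J$.
So $\nu$ consists of at most $N$ atoms, say with masses $\nu_a$.
From $\sum_{i,j} |y_i^* y_j|^2 = \frac{n^2}{k}$ we get $\phi^2 + k\phi^2 \sum_a \nu_a^2 = \frac{1}{k}$, that is, $\sum_a \nu_a^2 = \frac{1}{N}$.
Hence $\nu$ is the uniform measure on the lines of a SIC $e_1, \dotsc, e_N$.
Let $\Pi_a = e_a e_a^*$.

Suppose that $x_{i} \to x$ along a subsequence, for some indices $i = i(n)$.
Since $\frac{1}{n} \sum_j \psi(t_{i,j}) \to 0$, we have $|x^* e_a| \in \{\phi, 1\}$ for every $a$.
But $\sum_a |x^* e_a|^2 = k > N \phi^2$, so $x$ lies on one of the lines $\C e_a$.
By compactness it follows that there is a partition into $N$ classes, of sizes $(1 + o(1)) \frac{n}{N}$, such that after switching
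\begin{equation} \label{eq:conv}
\max_i |y_i - e_{a(i)}| \to 0.
\end{equation}

Next we show that $C_\infty = I$.
Fix $a$ and $b$.
By \eqref{eq:phases} and \eqref{eq:conv}, we can choose $i$ in class $a$ and $j$ in class $b$ so that $B_{i,j} \to \sgn(e_a^* e_b)$.
Lemma \ref{lem:lagrange} then shows that $(e_b^* e_a)(e_a^* C_\infty e_b) = \Trace(\Pi_a C_\infty \Pi_b)$ is real.
Equivalently, $\Trace(\Pi_a [C_\infty, \Pi_b]) = 0$.
This holds for all $a, b$, and the $\Pi_a$ span $\C^{k \times k}$.
So $C_\infty$ commutes with every matrix, and $C_\infty = I$.

Thus $C$ is positive definite for large $n$, and therefore $\lambda_1(B) = \lambda$ and $BY = \lambda Y$.
Let $z_i = C^{1/2} y_i$.
These vectors also satisfy \eqref{eq:conv}, so all $z_i^* z_j$ are nonzero, and
\begin{equation} \label{eq:B}
B_{i,j} = \sgn(z_i^* z_j).
\end{equation}
The equation $BY = \lambda Y$ now says that every $z_i$ is a fixed point of
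\[
\Phi_n(z) = \frac{1}{\lambda} \sum_j \sgn(z_j^* z) \, z_j.
\]
If $z$ is a fixed point, then so is $\omega z$ for $|\omega| = 1$.
We have $\frac{\lambda}{n} \to \alpha$ by the proof of Lemma \ref{lem:stab}.
So on a fixed neighbourhood of $e_a$, the maps $\Phi_n$ and their real derivatives converge uniformly to those of $\Phi(z) = \frac{1}{\beta} \sum_b \sgn(e_b^* z) \, e_b$.

Let $i$ and $j$ both lie in class $a$.
Choose $\omega$ with $|\omega| = 1$ and $z_i^* (\omega z_j) > 0$; then $\omega = 1 + o(1)$.
Let
\[
w = \omega z_j - z_i = \xi e_a + v, \qquad \xi \in \C, \quad e_a^* v = 0.
\]
Since $z_i^* w$ is real, $\im \xi = o(1) |w|$.
Here and below, the $o(1)$ terms are uniform in $i$ and $j$.
The derivative of $\sgn$ at $\zeta$ in the direction $h$ is $\mathrm{i} \sgn(\zeta) \im(h/\zeta)$.
Hence
\begin{align*}
|w|^2 &= \re \bigl( w^* (\Phi_n(z_i + w) - \Phi_n(z_i)) \bigr)
= \frac{1}{\beta} \sum_b |e_b^* e_a| \Bigl( \im \frac{e_b^* w}{e_b^* e_a} \Bigr)^2 + o(1) |w|^2 \\
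&= \frac{\phi}{\beta} \sum_{b} (\im \zeta_b)^2 + o(1) |w|^2,
\end{align*}
where $\zeta_b = \phi^{-2} \Trace(Z \Pi_b)$ and $Z = v e_a^*$.
Indeed, $\zeta_a = 0$, and $\zeta_b = \frac{e_b^* v}{e_b^* e_a}$ for $b \neq a$.
We have $\Trace(Z) = \Trace(Z^2) = 0$, so Lemma \ref{lem:sic} gives
\[
\sum_b \zeta_b^2 = \phi^{-4} \Trace(Z L(Z)) = 0, \qquad \sum_b |\zeta_b|^2 = \frac{k}{\phi^2} |v|^2.
\]
Thus $\sum_b (\im \zeta_b)^2 = \frac{k}{2\phi^2} |v|^2$, and
\[
|w|^2 \le \Bigl( \frac{k}{2(k - 1 + \phi)} + o(1) \Bigr) |w|^2.
\]
The constant is less than $1$ because $k \ge 2$, so $w = 0$ for large $n$.
Therefore, after a further switching, $z_i$ and $y_i$ depend only on $a(i)$.
Together with \eqref{eq:B} and \eqref{eq:conv}, this proves $(*)$.

It remains to prove the estimates.
We now index $y$, $\rho$ and $t$ by classes.
By $(*)$ and Lemma \ref{lem:stab}, we have $(\rho_a - 1)^2 = O(n^{-2})$ and $\psi(t_{a,b}) = O(n^{-2})$.
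For $a \neq b$ we have $\psi(t_{a,b}) \ge \frac{1-\phi}{2} (t_{a,b} - \phi)^2$, so $t_{a,b} = \phi + O(n^{-1})$.
Finally, $\sum_b n_b y_b y_b^* = \frac{n}{k} I$ gives
\[
\frac{n}{k} = \sum_b n_b \rho_b^2 t_{a,b}^2 = n_a + \phi^2 (n - n_a) + O(1),
\]
so $n_a = \frac{n}{N} + O(1)$.
This completes the proof of Proposition \ref{propRed}. \qed

\begin{thebibliography}{99}

\bibitem{BC} B.~Bukh and C.~Cox, \emph{Nearly orthogonal vectors and small antipodal spherical codes}, Israel J. Math. 238 (2020), 359--388. arXiv:1803.02949.

\bibitem{CHS} J.~H.~Conway, R.~H.~Hardin and N.~J.~A.~Sloane, \emph{Packing lines, planes, etc.: packings in Grassmannian spaces}, Experiment. Math. 5 (1996), 139--159.

\bibitem{DGS} P.~Delsarte, J.-M.~Goethals and J.~J.~Seidel, \emph{Bounds for systems of lines, and Jacobi polynomials}, Philips Res. Rep. 30 (1975), 91--105.

\bibitem{G} A.~Glazyrin, \emph{Moments of isotropic measures and optimal projective codes}, arXiv:1904.11159.

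\bibitem{JKM} J.~Jasper, E.~J.~King and D.~G.~Mixon, \emph{Game of Sloanes: best known packings in complex projective space}, arXiv:1907.07848.

\bibitem{KT} H.~K\"onig and N.~Tomczak-Jaegermann, \emph{Norms of minimal projections}, J. Funct. Anal. 119 (1994), 253--280.

\bibitem{KLMPT} H.~Kumar, L.~Liu, H.~Monterde, S.~Pragada and M.~Tait, \emph{Maximum spectral sum of graphs}, arXiv:2604.00512.

\bibitem{MMP} M.~Magsino, D.~G.~Mixon and H.~Parshall, \emph{A Delsarte-style proof of the Bukh--Cox bound}, arXiv:1902.00926.

\bibitem{MP} D.~G.~Mixon and H.~Parshall, \emph{Globally optimizing small codes in real projective spaces}, arXiv:1912.03373.

\bibitem{P} R.~Paulin, \emph{Quadratic inequalities between the largest eigenvalues of a graph}, arXiv:2609.37980.

\bibitem{SG} A.~J.~Scott and M.~Grassl, \emph{Symmetric informationally complete positive-operator-valued measures: a new computer study}, J. Math. Phys. 51 (2010), 042203.

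\bibitem{Z} G.~Zauner, \emph{Quantendesigns: Grundz\"uge einer nichtkommutativen Designtheorie}, PhD thesis, University of Vienna, 1999.

\end{thebibliography}

\end{document}
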